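\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Cpol}{C_{\rm pol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

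\title[Master Equations with Nonsmooth Displacement Monotone Data]{Classical Solutions to Mean Field Games Master Equations with Nonsmooth Displacement Monotone Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the master equation with a non-separable displacement monotone Hamiltonian and non-degenerate idiosyncratic noise has a unique global classical solution, with no smoothness assumption on the data in the state variable. The data may grow quadratically, and the Hamiltonian need not be strictly convex. In the measure variable we require only as many flat derivatives as the equation contains, one without common noise and two with it, and these need only be H\"older continuous in their spatial arguments. Examples show that the remaining orders of differentiability cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Fix a time horizon $T>0$ and a common noise intensity $\beta\ge0$, and put $\widehat\beta^2:=1+\beta^2$. Let $\cP_2$ be the space of probability measures on $\R^d$ with finite second moment. Given a Hamiltonian $H:\R^d\times\cP_2\times\R^d\to\R$ and a terminal cost $G:\R^d\times\cP_2\to\R$, we study the master equation
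\begin{equation}\label{master}
\left\{\begin{array}{ll}
-\pa_tV-\frac{\widehat\beta^2}{2}\tr(\pa_{xx}V)+H(x,\mu,\pa_xV)-\mathcal NV=0&\text{in }[0,T)\times\R^d\times\cP_2,\\[2pt]
V(T,x,\mu)=G(x,\mu)&\text{in }\R^d\times\cP_2,
\end{array}\right.
\end{equation}
where
\begin{align*}
\mathcal NV(t,x,\mu):={}&\int\tr\Big(\frac{\widehat\beta^2}{2}\pa_{\tilde x\mu}V+\beta^2\pa_{x\mu}V\Big)\mu(d\tilde x)
+\frac{\beta^2}{2}\iint\tr(\pa_{\mu\mu}V)\,\mu(d\tilde x)\mu(d\bar x)\\
&-\int\pa_\mu V(t,x,\mu,\tilde x)\cdot\pa_pH\big(\tilde x,\mu,\pa_xV(t,\tilde x,\mu)\big)\,\mu(d\tilde x).
\end{align*}
The equation is due to Lions, and it describes the equilibrium value in a mean field game. We refer to \cite{CDLL,CD1,CD2} for the general theory and for global solutions under the Lasry--Lions monotonicity condition.

For non-separable $H$, global well-posedness was first proved by Gangbo, M\'esz\'aros, Mou and Zhang \cite[Theorem 6.3]{GMMZ}. They assume that $G$ is \emph{displacement monotone},
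\begin{equation}\label{monG}
\E\big[\big(\pa_xG(\xi',\cL_{\xi'})-\pa_xG(\xi,\cL_\xi)\big)\cdot(\xi'-\xi)\big]\ge0,
\end{equation}
a condition that goes back to Ahuja \cite{Ahuja}, and they identify the corresponding condition on $H$. Their theorem requires four derivatives of $G$, up to five derivatives of $H$, strict convexity in $p$, and a bounded $\pa_xG$. They leave open the question of the optimal regularity of the data.

The hypotheses have since been relaxed in several ways. M\'esz\'aros and Mou \cite{MM} gave a first order form of the condition on $H$, which we adopt. Bansil, M\'esz\'aros and Mou \cite{BMM} removed the idiosyncratic noise and allowed quadratic growth. They work with $C^2$ data, bounded second derivatives and a uniformly convex Hamiltonian. See also \cite{BM,BHTY}, and \cite{JM,LLMS} for games of controls. Below $C^2$ regularity, the global results under displacement monotonicity that we know of concern weak solutions. Li, Liu, Mou and Wu \cite{LLMW}, building on \cite{MZ,BLL}, construct them when the gradients of the costs are Lipschitz. Meynard \cite{Meynard} allows continuous, non-Lipschitz gradients under strong monotonicity.

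Our main result, Theorem \ref{thm-main}, is that classical solutions require \emph{no smoothness in the state variable}. Displacement monotone costs are convex in $x$, hence locally Lipschitz, and we add to this only a growth condition of quadratic type. Let $k$ be the order of \eqref{master} in the measure variable, so that $k=1$ if $\beta=0$ and $k=2$ if $\beta>0$. We assume that, uniformly in the other variables,
\[
G\text{ and }H\text{ are of class }C^k\text{ in }\mu,\qquad \pa_pH\text{ is of class }C^k\text{ in }(\mu,p).
\]
The derivatives in $\mu$ are flat derivatives, H\"older continuous with an arbitrary exponent $\al>0$ in their spatial arguments. Thus $\pa_xG$ and $\pa_xH$ may be discontinuous, no Wasserstein derivative of the data is assumed to exist, $\pa_pH$ is not assumed Lipschitz in $x$, and $\pa_{pp}H$ may vanish. The cost $G(x,\mu)=\int|x-y|\mu(dy)$ is a typical example. A variant with bounds that are only local in $p$ contains the existence and uniqueness theorem of \cite{GMMZ}. If the data are merely Lipschitz in $\mu$, we still obtain a unique solution in an integral sense.

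Proposition \ref{prop-sharp} shows that the conclusion fails if $C^k$ is replaced by $C^{k-1,1}$, either in $\mu$ or in $p$, and that it fails for $\al=0$. In particular, when $\beta>0$ we ask for one more derivative of $\pa_pH$ than is listed in \cite{BMM}, and the example shows that $\pa_{\mu\mu}V$ need not exist otherwise. The idiosyncratic noise is essential for our result. We do not claim that the growth conditions are optimal.

As in \cite{GMMZ}, global existence comes from propagating monotonicity and deducing a Lipschitz bound in $\mu$. In \cite{GMMZ,BMM} that bound depends on $\pa_{xx}H$, $\pa_{x\mu}H$, $\pa_{xp}H$ and the second derivatives of $G$, none of which is available here. We proceed differently. Lemma \ref{lem-coercive} shows that monotonicity controls the variation of the optimal feedback, with a constant involving only the Lipschitz constant of $\pa_pH$ in $(\mu,p)$. In Theorem \ref{thm-Lip} we then run two equilibrium feedbacks from the \emph{same} initial position, and treat the change of initial law as a perturbation of the data. This gives the bound directly in a dual H\"older norm.

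Several of our tools are borrowed. The identity for the product of state and adjoint increments is that of \cite{Ahuja,MM}. The local construction and the notion of solution follow \cite{BLL,MZ}. Trajectories are compared by Zvonkin's method \cite{Zvonkin,FGP}, and $V$ is differentiated through the linearized system, as in \cite{CDLL}. The fact that non-degenerate noise turns H\"older flat derivatives into Wasserstein derivatives was used by Chaudru de Raynal and Frikha \cite{CF1,CF2} for McKean--Vlasov equations without control.

Section \ref{sect-pre} collects notation and linear estimates. Section \ref{sect-assum} states the assumptions and proves the coercivity lemma. Section \ref{sect-sol} introduces Lipschitz solutions and proves their stability. Section \ref{sect-Lip} contains the a priori estimate, and Section \ref{sect-diff} the differentiability in $\mu$. The main theorem and the counterexamples are in Section \ref{sect-global}.

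\section{Preliminaries}\label{sect-pre}

\subsection{The product probability space}
Let $\Omega_0$ be the Wiener space of the common noise $B^0$, with filtration $\mathbb F^0$. Let $\Omega_1$ carry a Brownian motion $B$ and an independent atomless $\sigma$-field, on which initial positions are defined. We work on $\Omega_0\times\Omega_1$ with the product filtration $(\cF_s)$. We write $\E^1$ for the expectation over $\Omega_1$ and $\cL_\xi$ for the law of $\xi$ on $\Omega_1$. The conditional expectation $\E_s$ given $\cF_s$ is computed by integrating out the Brownian increments after time $s$. A \emph{random field} is a jointly measurable function on $\Omega_0\times[t,S]\times\R^d$, and $\E_s$ acts on it pointwise in $x$. A statement holds \emph{pathwise} if it holds for almost every fixed path of $B^0$.

\subsection{Norms and derivatives on the Wasserstein space}
For a function $f$ on a Euclidean space and $j\in\{0,1\}$, put
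\[
[f]_{\theta,j}:=\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{|x-y|^\theta(1+|x|)^j}\quad(0\le\theta\le1),\qquad
[f]_{\theta,j}:=[f]_{1,j}+[\nabla f]_{\theta-1,j}\quad(1<\theta<3).
\]
These seminorms increase with $\theta$. We abbreviate $[f]_\theta:=[f]_{\theta,0}$. Thus $[f]_1$ is the Lipschitz constant, while $[f]_0$ measures only growth: $|f(x)-f(y)|\le[f]_0(1+|x-y|)$. Let $\cX$ be the Banach space of continuous $f:\R^d\to\R$ with $|f|_0:=|f(0)|+[f]_0<\infty$. We shall use the elementary inequalities
\begin{equation}\label{interp}
\|\nabla f\|_\infty\le[f]_0+[\nabla f]_0,\qquad \|\nabla f\|_\infty\le h^{-1}[f]_0+h[\nabla f]_1\quad(0<h\le1),
\end{equation}
and $[f\circ g]_0\le[f]_0(1+[g]_0)$.

Let $\cM$ be the linear span of $\cP_2-\cP_2$. For $\nu\in\cM$ set
\[
\|\nu\|_{\theta,j}:=\sup\big\{\nu(f):\ f\text{ continuous},\ [f]_{\theta,j}\le1\big\},\qquad\|\nu\|_\theta:=\|\nu\|_{\theta,0}.
\]
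These norms decrease with $\theta$ and increase with $j$, and $\int(1+|y|)|\nu|(dy)\le C\|\nu\|_{0,1}$. \emph{An exponent $\al\in(0,1]$ is fixed from now on.} Write $M_2(\mu):=(\int|y|^2d\mu)^{1/2}$ and $M:=1+M_2(\mu)+M_2(\mu')$; when only one measure is involved, take $\mu'=\mu$. In terms of the Wasserstein distances between $\mu$ and $\mu'$,
\[
W_1=\|\mu-\mu'\|_1\le\|\mu-\mu'\|_\al\le W_1^\al+W_1,\qquad\|\mu-\mu'\|_{\al,1}\le CM(W_2^\al+W_2).
\]
In particular, finitely supported measures are dense in $\cM$ for $\|\cdot\|_{\al,j}$. Hence a linear form $F$ that is bounded for this norm is integration against its kernel $y\mapsto F(\delta_y-\delta_0)$, which has finite seminorm $[\cdot]_{\al,j}$.

A \emph{modulus} is a concave nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0+)=0$.

\begin{defn}\label{def-Ck}
Let $k\in\{1,2\}$. A map $U$ from $\cP_2$ to a Banach space is of class $C^k_b$ if there are a constant $C$, a modulus $\omega$, and symmetric $i$-linear maps $D^iU(\mu)$ on $(\cM,\|\cdot\|_\al)$ of norm at most $C$, $1\le i\le k$, such that
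\[
\Big|U(\mu')-U(\mu)-\sum_{i=1}^k\frac1{i!}D^iU(\mu)\nu^{\otimes i}\Big|\le C\omega(\|\nu\|_\al)\|\nu\|_\al^k,\qquad\nu:=\mu'-\mu .
\]
On $\cP_2\times\R^d$ the definition is the same, with the norm $\|\nu\|_\al+|p|$. We say that $U$ is of class $\Cpol^k$ if these conditions hold with $\|\cdot\|_{\al,1}$ in place of $\|\cdot\|_\al$ and with $CM^q$, for some $q$, in place of $C$.
\end{defn}

The kernel of $DU$ is the usual flat derivative. For instance, $\mu\mapsto\mu(f)$ is of class $C^k_b$ as soon as $[f]_\al<\infty$.

\subsection{Linear equations}
An $\R^d$-valued random field $b$ on $[t,S]$ is \emph{admissible with constant $K$} if it is $\mathbb F^0$-progressively measurable, $[b_s]_0\le K$, and $\sup_s|b_s(0)|$ has moments of all orders. For each path of $B^0$, the equation
\begin{equation}\label{SDE}
dX_s=b_s(X_s)\,ds+dB_s+\beta\,dB^0_s
\end{equation}
has a unique strong solution, by \cite{Ver} and localization. Let $P^b_{s,r}f(x):=\E^1[f(X_r)\,|\,X_s=x]$. The following estimate is of a standard type (compare \cite{MPZ}), and we prove it in the appendix.

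\begin{lem}\label{lem-P}
Let $b$ be admissible with constant $K$, and let $N\ge1+\sup_s|b_s(0)|+\beta\sup_s|B^0_s|$. For continuous $f$, $j\in\{0,1\}$, $\theta\in[0,1]$ and $\theta\le\la<2$, pathwise,
\begin{equation}\label{Pest}
[P^b_{s,r}f]_{\la,j}\le CN^j(r-s)^{\frac{\theta-\la}2}[f]_{\theta,j},\qquad|P^b_{s,r}f|_0\le CN|f|_0,
\end{equation}
where $C=C(d,T,K,\la)$. If $[b]_{1/2}\le K$ on $[s,\frac{s+r}2]$, then $2\le\la<\frac52$ is also allowed.
\end{lem}

For a flow $J$ of vector measures, a terminal value $g$ and a source $h$, define
\[
\cI^b_s(J)(f):=\int_t^s\!\!\int\nabla P^b_{r,s}f\cdot dJ_r\,dr,\qquad
\cJ^b_s(g,h):=\E_s\Big[P^b_{s,S}\,g-\int_s^SP^b_{s,r}h_r\,dr\Big].
\]
We regard $\cI^b_s(J)$ as an element of the completion of $\cM$ for the norm in which it is estimated. By duality, \eqref{Pest} gives
\begin{equation}\label{Iest}
\begin{split}
\|\nu P^b_{t,s}\|_{\theta,j}&\le CN^j(s-t)^{\frac{\theta-\la}2}\|\nu\|_{\la,j},\\
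\|\cI^b_s(J)\|_{\theta,j}&\le CN^j\int_t^s(s-r)^{\frac{\theta-1}2}\int(1+|y|)^j|J_r|(dy)\,dr.
\end{split}
\end{equation}

\begin{lem}\label{lem-Duhamel}
Let $a$ and $b$ be admissible.

(i) If $\rho_s=\mu P^b_{t,s}$ and $\rho'_s=\mu'P^a_{t,s}$, then $\rho'_s-\rho_s=(\mu'-\mu)P^b_{t,s}+\cI^b_s((a-b)\rho')$.

(ii) Let $g,h$ be continuous in $x$, and let $|g(0)|+[g]_{0,1}+\sup_s(|h_s(0)|+[h_s]_{0,1})$ have moments of all orders. If $v=\cJ^b(g,h)$, then $v=\cJ^a(g,h+(a-b)\cdot\nabla v)$.
\end{lem}

\begin{proof}
The It\^o--Krylov formula gives, pathwise,
\[
P^a_{s,r}f-P^b_{s,r}f=\int_s^rP^a_{s,r'}\big((a_{r'}-b_{r'})\cdot\nabla P^b_{r',r}f\big)dr'.
\]
This implies (i). It also implies the identity in (ii) without conditional expectations, for $\bar v_s:=P^b_{s,S}g-\int_s^SP^b_{s,r}h_rdr$. Now apply $\E_s$, noting that $P^a_{s,r'}$ and $a_{r'}-b_{r'}$ are $\cF^0_{r'}$-measurable and that $\E_{r'}\nabla\bar v_{r'}=\nabla v_{r'}$.
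\end{proof}

\section{The displacement monotonicity of nonsmooth data}\label{sect-assum}

We begin with the growth and Lipschitz conditions.

\begin{assum}\label{ass-Lip}
$G$ and $H$ are continuous, locally Lipschitz in $(x,p)$, and $H$ is differentiable in $p$. The quantity $|G(0,\mu)|+|H(0,\mu,0)|$ is bounded by a polynomial in $M_2(\mu)$. For some $L>0$:

(i) $[\pa_xG(\cdot,\mu)]_0\le L$ and $[\pa_xH(\cdot,\mu,\cdot)]_0\le L$, the suprema being taken outside a null set;

(ii) $[G(\cdot,\mu)-G(\cdot,\mu')]_0+[H(\cdot,\mu,p)-H(\cdot,\mu',p)]_0\le L\|\mu-\mu'\|_\al$;

(iii) $|\pa_pH(x,\mu,p)-\pa_pH(x,\mu',p')|\le L(\|\mu-\mu'\|_\al+|p-p'|)$.
\end{assum}

The next assumption depends on $k\in\{1,2\}$. It is needed only for classical solutions.

\begin{assum}\label{ass-Ck}
(i) For $|x-x'|\le1$, the functions $G(x,\cdot)-G(x',\cdot)$, $H(x,\cdot,p)-H(x',\cdot,p)$ and $\pa_pH(x,\cdot,\cdot)$ are of class $C^k_b$, with a constant and a modulus independent of $x,x',p$.

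(ii) $G(0,\cdot)$ and $H(0,\cdot,0)$ are of class $\Cpol^k$.
\end{assum}

\begin{rem}\label{rem-ass}
(i) Assumption \ref{ass-Lip}(i) says that $G(\cdot,\mu)$ is the sum of a Lipschitz function and a function with bounded Hessian, uniformly in $\mu$. It imposes no continuity on $\pa_xG$ or $\pa_xH$.

(ii) By \eqref{interp}, the gradients of $G$ and $H$ are bounded by $C(1+|x|+|p|+M_2(\mu))$. Also $[H(\cdot,\mu,\cdot)-H(\cdot,\mu',\cdot)]_0\le2L\|\mu-\mu'\|_\al$. Applying \eqref{interp} to $H(x,\mu,\cdot)-H(x',\mu,\cdot)$ with $h=|x-x'|^{1/2}$, we find
\begin{equation}\label{half}
[\pa_pH(\cdot,\mu,p)]_{1/2}\le3L.
\end{equation}
\end{rem}

For square integrable pairs $Z=(\xi,\pi)$ and $Z'=(\xi',\pi')$ on $\Omega_1$, put
\[
A(Z):=(-\pa_xH,\pa_pH)(\xi,\cL_\xi,\pi),\qquad\cQ(Z,Z'):=\E^1\big[(A(Z')-A(Z))\cdot(Z'-Z)\big].
\]
The following is the condition of \cite{MM}, restricted to laws for which the gradients are defined almost surely.

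\begin{assum}\label{ass-mon}
Inequality \eqref{monG} holds whenever $\xi$ and $\xi'$ have absolutely continuous laws, and $\cQ(Z,Z')\ge0$ whenever $Z$ and $Z'$ have absolutely continuous laws on $\R^{2d}$.
\end{assum}

\begin{rem}
Let $\phi_1,\phi_2$ be even and convex with $[\nabla\phi_i]_0<\infty$, for example norms. Let $\psi:\R^d\to\R^d$ be $1$-Lipschitz. Let $0\le\nabla^2h\le I$, with $\nabla^3h$ bounded and uniformly continuous. Then
\[
G(x,\mu)=\phi_1*\mu(x),\qquad H(x,\mu,p)=h\big(p+\mu(\psi)\big)-\tfrac18|x|^2-\phi_2*\mu(x)
\]
satisfy all three assumptions with $\al=1$ and $k=2$. Only monotonicity needs checking. For the convolutions it follows by symmetrization. If $a$ and $r$ are the $L^2$ norms of the increments of $\pa_pH$ and $\xi$, the cocoercivity of $\nabla h$ shows that the other terms of $\cQ$ add up to at least $a^2-ar+\frac14r^2\ge0$.
\end{rem}

We next regularize the data. Let $\zeta,\zeta'$ be independent, with a smooth density supported in the unit ball. For $0<\e\le1$, let $\mu^\e$ be the convolution of $\mu$ with the law of $\e\zeta$, and set
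\[
G^\e(x,\mu):=\E\,G(x+\e\zeta,\mu^\e),\qquad H^\e(x,\mu,p):=\E\,H(x+\e\zeta,\mu^\e,p+\e\zeta').
\]
We measure the distance between Hamiltonians by
\[
\Delta(H,H'):=\sup_\mu\big([(H'-H)(\cdot,\mu,\cdot)]_0+\|\pa_p(H'-H)(\cdot,\mu,\cdot)\|_\infty\big).
\]

\begin{lem}\label{lem-moll}
Let Assumptions \ref{ass-Lip} and \ref{ass-mon} hold.

(i) $(H^\e,G^\e)$ satisfies Assumption \ref{ass-Lip} with the same $L$. Its derivatives in $(x,p)$ of order at least one are Lipschitz in $(x,\mu,p)$, under $W_1$ in $\mu$.

(ii) $\Delta(H,H^\e)+\sup_\mu[(G^\e-G)(\cdot,\mu)]_0\to0$ as $\e\to0$.

(iii) $(H^\e,G^\e)$ satisfies the inequalities of Assumption \ref{ass-mon} for all square integrable variables. Moreover $G^\e$ is convex in $x$, and $H^\e$ is concave in $x$ and convex in $p$.
\end{lem}

\begin{proof}
Convolution does not increase $[\cdot]_\theta$ or $\|\cdot\|_\al$, and every derivative of a mollification of $f$ is bounded by $C_\e[f]_0$. In particular $\|\mu^\e-\mu'^\e\|_\al\le C_\e W_1(\mu,\mu')$, and (i) follows. Part (ii) follows from $\|\mu^\e-\mu\|_\al\le2\e^\al$, from \eqref{half}, and from $[f(\cdot+y)-f]_0\le|y|[\nabla f]_0$.

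For (iii), apply Assumption \ref{ass-mon} to $Z+\e(\zeta,\zeta')$ and $Z'+\e(\zeta,\zeta')$, with $(\zeta,\zeta')$ independent of $(Z,Z')$. Then let $Z$ and $Z'$ agree outside an event of probability $h$, on which both are constant. Dividing by $h$ and letting $h\to0$ shows that $(-\pa_xH^\e,\pa_pH^\e)(\cdot,\mu,\cdot)$ is a monotone map of $\R^{2d}$. The argument for $G^\e$ is the same.
\end{proof}

The next lemma replaces both the strict convexity of $H$ and the bounds on its second derivatives in $x$.

\begin{lem}\label{lem-coercive}
Let $\cQ$ be computed with $H^\e$. Suppose that $|Z'-Z|\le\ell$ almost surely, and let $\mu=\cL_\xi$, $\mu'=\cL_{\xi'}$. Then
\[
\E^1\big|\pa_pH^\e(\xi',\mu',\pi')-\pa_pH^\e(\xi',\mu',\pi)\big|^2\le C\big(\cQ(Z,Z')+\|\mu'-\mu\|_\al^2\big)+C_\e\ell^4,
\]
where $C$ depends only on $L$.
\end{lem}

\begin{proof}
Write $Z'-Z=(\delta\xi,\delta\pi)$, $Z_\theta:=Z+\theta(Z'-Z)$ and $\mu_\theta:=\cL_{\xi+\theta\delta\xi}$. Let $\bar H_{px}$ and $\bar H_{pp}$ be the Jacobians of $\pa_pH^\e$ in $x$ and in $p$, averaged along this path. Define $R$ by
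\[
\pa_pH^\e(\xi',\mu',\pi')-\pa_pH^\e(\xi,\mu,\pi)=\bar H_{px}\delta\xi+\bar H_{pp}\delta\pi+R.
\]
Subdividing $[0,1]$ and using Assumption \ref{ass-Lip}(iii), we see that $|R|$ is at most $L$ times the length of the path $\theta\mapsto\mu_\theta^\e$ for $\|\cdot\|_\al$. If $[f]_\al\le1$, the second derivative of $\theta\mapsto\mu^\e_\theta(f)$ is bounded by $C_\e\ell^2$. Its first derivative therefore differs from $\mu^\e_1(f)-\mu^\e_0(f)$ by at most $C_\e\ell^2$. Hence
\begin{equation}\label{Rest}
|R|\le L\|\mu'-\mu\|_\al+C_\e\ell^2.
\end{equation}

Let $\eta$ be a bounded random vector. By monotonicity,
\[
\sum_{i=1}^n\E^1\Big[\Big(A\big(Z_{i/n}+\tfrac1n(0,\eta)\big)-A(Z_{(i-1)/n})\Big)\cdot(\delta\xi,\delta\pi+\eta)\Big]\ge0.
\]
Let $n\to\infty$. The sum of the first factors tends to $A(Z')-A(Z)+(-\bar H_{px}^\top\eta,\bar H_{pp}\eta)$. When the product is expanded, the two terms $\bar H_{px}\delta\xi\cdot\eta$ cancel, and we obtain
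\[
\cQ(Z,Z')+\E^1\big[(2\bar H_{pp}\delta\pi+R)\cdot\eta\big]+L\,\E^1|\eta|^2\ge0.
\]
The choice $\eta=-(2\bar H_{pp}\delta\pi+R)/(2L)$ gives $\E^1|2\bar H_{pp}\delta\pi+R|^2\le4L\cQ(Z,Z')$. The difference to be estimated is within $C_\e\ell^2$ of $\bar H_{pp}\delta\pi$, so \eqref{Rest} completes the proof.
\end{proof}

\section{Lipschitz solutions and their stability}\label{sect-sol}

This section uses only Assumption \ref{ass-Lip}. A \emph{flow} is an $\mathbb F^0$-adapted continuous $\cP_2$-valued process $\rho$ such that $\sup_sM_2(\rho_s)$ has moments of all orders. We say that $u$ \emph{solves the HJB equation along $\rho$} on $[t,S]$ if $w:=\nabla u$ is admissible and continuous in $x$ for $s<S$, and
\[
u=\cJ^0\big(u_S,H(\cdot,\rho,w)\big).
\]
Here $u_S$ is as $g$ in Lemma \ref{lem-Duhamel}(ii). The associated drift $b:=-\pa_pH(\cdot,\rho,w)$ is admissible. The pair $(\rho,u)$ \emph{solves the mean field game system} if, in addition, $\rho_s=\rho_tP^b_{t,s}$. Unless another terminal value is given, $S=T$ and $u_T=G(\cdot,\rho_T)$.

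Consider a continuous function $V$ on $[t_0,T]\times\R^d\times\cP_2$ such that, for $t<T$, $W:=\pa_xV$ exists and
\begin{equation}\label{class}
\begin{gathered}
[W(t,\cdot,\mu)]_0\le K,\qquad[V(t,\cdot,\mu)-V(t,\cdot,\mu')]_0\le K\|\mu-\mu'\|_\al,\\
|W(t,x,\mu)-W(t,x',\mu')|\le K(T-t)^{-1/2}\big(|x-x'|+\|\mu-\mu'\|_\al\big).
\end{gathered}
\end{equation}
By \eqref{interp}, $W$ is continuous for $t<T$, and
\begin{equation}\label{Wcoarse}
\|W(t,\cdot,\mu)-W(t,\cdot,\mu')\|_\infty\le K(2+\|\mu-\mu'\|_\al).
\end{equation}
Thus $W$ has linear growth, uniformly in $t$. For each $(t,\mu)$ there is a unique flow such that
\begin{equation}\label{flow}
\rho_s=\mu P^b_{t,s},\qquad b_s=-\pa_pH\big(\cdot,\rho_s,W(s,\cdot,\rho_s)\big).
\end{equation}
Indeed, the drifts associated with two flows differ at time $r$ by at most $C(T-r)^{-1/2}\|\rho_r-\rho'_r\|_\al$. By Lemma \ref{lem-Duhamel}(i) and \eqref{Iest}, the pathwise Picard iteration is governed by the integrable Volterra kernel $C(s-r)^{\al/2-1}$, and so it converges. By Gr\"onwall's lemma, the solution of \eqref{SDE} starting from $\xi$ of law $\mu$ satisfies
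\begin{equation}\label{moment}
\sup_s|X_s|\le C\big(1+M_2(\mu)+|\xi|+\sup_s|B_s|+\sup_s|B^0_s|\big),
\end{equation}
where $C$ depends on $\beta$ and on the growth constants of $W$ and $\pa_pH$.

\begin{defn}
A continuous $V$ satisfying \eqref{class} is a \emph{Lipschitz solution} of \eqref{master} with constant $K$ if, for all $(t,x,\mu)$,
\begin{equation}\label{rep}
V(t,x,\mu)=\E\Big[G(X^x_T,\rho_T)-\int_t^TH\big(X^x_s,\rho_s,W(s,X^x_s,\rho_s)\big)ds\Big].
\end{equation}
Here $\rho$ is given by \eqref{flow} and $X^x_s:=x+B_s-B_t+\beta(B^0_s-B^0_t)$.
\end{defn}

By uniqueness in \eqref{flow}, $\rho$ and $u_s:=V(s,\cdot,\rho_s)$ then solve the mean field game system. In the rest of the section, $C$ and $\delta$ depend only on $d,T,\al,L,K$.

\begin{lem}\label{lem-comp}
Let $H,H'$ satisfy Assumption \ref{ass-Lip}, and put $\Delta:=\Delta(H,H')$. Let $u,u'$ solve the corresponding HJB equations along $\rho,\rho'$ on $[t,S]$, with $[w]_0,[w']_0\le K$. Then $v:=u'-u$ satisfies, for $0\le\theta\le\la\le1$,
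\[
[v_s]_\la\le C\,\E_s\Big[(S-s)^{\frac{\theta-\la}2}[v_S]_\theta+\int_s^S(r-s)^{-\frac\la2}\big(\Delta+\|\rho'_r-\rho_r\|_\al\big)dr\Big].
\]
\end{lem}

\begin{proof}
The drift $a:=-\int_0^1\pa_pH(\cdot,\rho,w+\theta'\nabla v)d\theta'$ is admissible with constant $C$. By Lemma \ref{lem-Duhamel}(ii), $v=\cJ^a(v_S,h)$ with $h=H'(\cdot,\rho',w')-H(\cdot,\rho,w')$. Since $[h_r]_0\le C(\Delta+\|\rho'_r-\rho_r\|_\al)$, the claim follows from \eqref{Pest}.
\end{proof}

\begin{lem}\label{lem-flow}
Let $V$ be a Lipschitz solution with constant $K$, and let $\rho,\rho'$ be its flows from $(t,\mu)$ and $(t,\mu')$. Then $\|\rho'_s-\rho_s\|_\al\le C\|\mu'-\mu\|_\al$ pathwise, and
\begin{equation}\label{W1}
|W(t,x,\mu)-W(t,x,\mu')|\le C(T-t)^{\frac\al2-1}W_1(\mu,\mu').
\end{equation}
\end{lem}

\begin{proof}
Let $n:=\rho'-\rho$ and $\la\in\{\al,1\}$. By Lemma \ref{lem-Duhamel}(i) and \eqref{Iest},
\[
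\|n_s\|_\al\le C(s-t)^{\frac{\al-\la}2}\|\mu'-\mu\|_\la+C\int_t^s(s-r)^{\frac\al2-1}\|n_r\|_\al\,dr.
\]
The singular Gr\"onwall lemma removes the integral term. The case $\la=\al$ is the first claim. Inserting the case $\la=1$ into Lemma \ref{lem-comp} gives \eqref{W1}.
\end{proof}

\begin{lem}\label{lem-stab}
Let $V$ be a Lipschitz solution, with any constant. Let $(\rho',u')$ solve the mean field game system on $[t,S]$ for a Hamiltonian $H'$ satisfying Assumption \ref{ass-Lip}, with $\rho'_t=\mu'$. Suppose that $[W]_0,[w']_0\le K$, that $V(S,\cdot,\cdot)$ satisfies the second bound in \eqref{class}, and that $[u'_S-V(S,\cdot,\rho'_S)]_0\le D$ for a constant $D$. If $S-t\le\delta$, then $v_t:=u'_t-V(t,\cdot,\mu)$ satisfies
\[
[v_t]_0+(S-t)^{1/2}[v_t]_1\le C\big(\|\mu'-\mu\|_\al+\Delta(H,H')+D\big).
\]
Consequently there is at most one Lipschitz solution. If it exists, the mean field game system has exactly one solution from each $(t,\mu)$.
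\end{lem}

\begin{proof}
We work conditionally on $\cF^0_t$, so that $\mu$ and $\mu'$ may be $\cF^0_t$-measurable. Let $(\rho,u)$ be generated by $V$ from $(t,\mu)$. Put $v:=u'-u$ and $a:=\sup_{s\le S}\E_t\|\rho'_s-\rho_s\|_\al<\infty$. Since $\E_t[v_S]_0\le D+Ka$, Lemma \ref{lem-comp} gives
\[
\E_t[v_s]_0+(S-s)^{1/2}\,\E_t\big([v_s]_1+\|b'_s-b_s\|_\infty\big)\le C(a+\Delta+D).
\]
By Lemma \ref{lem-Duhamel}(i) and \eqref{Iest}, $a\le C\|\mu'-\mu\|_\al+C\delta^{\al/2}(a+\Delta+D)$. This proves the estimate when $\delta$ is small.

Now take $H'=H$ and $\mu=\rho'_t$, and iterate backward from $T$. We find that every solution of the system has $w'_s=W(s,\cdot,\rho'_s)$. Hence $\rho'$ is the flow \eqref{flow}, and $u'$ is given by \eqref{rep}. This applies in particular to the solutions generated by a second Lipschitz solution.
\end{proof}

\section{The uniform Lipschitz continuity of $V$}\label{sect-Lip}

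In this section Assumptions \ref{ass-Lip} and \ref{ass-mon} hold, and \emph{$H,G$ stand for the mollified data $H^\e,G^\e$}. Constants denoted by $C$ do not depend on $\e$. We use the following consequence of Fubini's theorem. If $\xi,\eta$ are adapted square integrable processes with $d\xi_r=a_rdr$ and $\eta_r=\E_r[\eta_S-\int_r^Sf_{r'}dr']$, then
\begin{equation}\label{product}
\E_s[\eta_S\cdot\xi_S]-\eta_s\cdot\xi_s=\E_s\int_s^S(\eta_r\cdot a_r+f_r\cdot\xi_r)\,dr.
\end{equation}

We first treat the problem of a single player.

\begin{prop}\label{prop-single}
Let $\rho$ be a flow on $[t,S]$. Let $U(x,\mu)$ be continuous, of polynomial growth and convex in $x$. Suppose that $\pa_xU$ is Lipschitz, under $W_1$ in $\mu$, and that $[\pa_xU(\cdot,\mu)]_0\le K$. Put $g:=U(\cdot,\rho_S)$. There is a unique admissible field $w$, uniformly Lipschitz in $x$, such that
\begin{equation}\label{Pont}
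w=\cJ^b\big(\nabla g,\pa_xH(\cdot,\rho,w)\big),\qquad b=-\pa_pH(\cdot,\rho,w).
\end{equation}
It is the gradient of a convex solution $u$ of the HJB equation along $\rho$ with $u_S=g$. With $C=C(d,T,L,K)$,
\begin{equation}\label{west}
[w_s]_\la\le C(S-s)^{-\frac\la2}\quad(0\le\la\le\tfrac32),\qquad[w_s]_1\le C\big(1+\sup_\mu[\pa_xU(\cdot,\mu)]_1\big).
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{Pont} says that $w$ is the decoupling field, $Y_r=w_r(X_r)$, of the system
\[
dX_r=-\pa_pH(X_r,\rho_r,Y_r)dr+dB_r+\beta dB^0_r,\quad Y_r=\E_r\Big[\nabla g(X_S)-\int_r^S\pa_xH(X,\rho,Y)\,dr'\Big].
\]
The coefficients are Lipschitz and the diffusion is constant. Such a system is uniquely solvable on an interval whose length depends only on the Lipschitz constants, and the solution extends as long as the decoupling field stays uniformly Lipschitz \cite[Theorems 8.2.1 and 8.3.4]{Zhang}. The field is $\mathbb F^0$-adapted because the coefficients are. The usual estimate $|w_s(0)|^2\le C_\e\E_s[1+\sup_rM_2(\rho_r)^2]$ gives the required moments. For existence and uniqueness it is therefore enough to prove \eqref{west} on any interval where $w$ exists.

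{\it Step 1.} Start two solutions at time $s$ from $x$ and $x'$, where $|x-x'|\le1$. Denote increments by $\delta$, and put $\Gamma:=\pa_pH(X,\rho,Y')-\pa_pH(X,\rho,Y)$. Since $H$ is convex in $p$ with $L$-Lipschitz gradient,
\[
H(X,\rho,Y')-H(X,\rho,Y)-\pa_pH(X,\rho,Y)\cdot\delta Y\ge\tfrac1{2L}|\Gamma|^2.
\]
Add the tangent inequality in $p$ at $(X',Y')$ and the tangent inequalities in $x$ at $(X,Y)$ and $(X',Y')$. The values of $H$ cancel, leaving $\delta\pa_pH\cdot\delta Y-\delta\pa_xH\cdot\delta X\ge\frac1{2L}|\Gamma|^2$. By \eqref{product} and the convexity of $g$,
\[
\E_s\int_s^S|\Gamma_r|^2dr\le2L|\delta Y_s|.
\]
We have $|\delta\pa_pH|\le|\Gamma|+C(1+|\delta X|)$ and $|\delta\pa_xH|\le L(1+|\delta X|+|\delta Y|)$. Gr\"onwall's lemma, applied forward and backward, gives
\[
\E_s\sup_r|\delta X_r|\le C(1+|\delta Y_s|^{1/2}),\qquad|\delta Y_s|\le C(1+\E_s\sup_r|\delta X_r|).
\]
Hence $[w_s]_0\le C$. Then $[b_s]_0+[\pa_xH(\cdot,\rho_s,w_s)]_0\le C$, and \eqref{west} follows from \eqref{Pont} and \eqref{Pest}.

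{\it Step 2.} Let $\widehat L:=p\cdot\pa_pH-H$ and $u:=\cJ^b(g,-\widehat L(\cdot,\rho,w))$. For two solutions starting from arbitrary $x$ and $x'$, convexity in $p$ and concavity in $x$ give
\[
\delta\widehat L\ge Y\cdot\delta\pa_pH-\pa_xH(X,\rho,Y)\cdot\delta X.
\]
Also $\delta g\ge Y_S\cdot\delta X_S$. Applying \eqref{product} to $\delta X$ and $Y$, we get $u_s(x')-u_s(x)\ge w_s(x)\cdot(x'-x)$. As $w_s$ is continuous, $u_s$ is convex with gradient $w_s$. By Lemma \ref{lem-Duhamel}(ii), $u$ solves the HJB equation.
\end{proof}

A function $W$ on $[t_0,T]\times\R^d\times\cP_2$ is called a \emph{regular field} if it is continuous, Lipschitz in $(x,\mu)$ under $W_1$ uniformly in time, and
\begin{equation}\label{regular}
W(t,x,\mu)=\E\Big[\pa_xG(X_T,\rho_T)-\int_t^T\pa_xH\big(X_s,\rho_s,W(s,X_s,\rho_s)\big)ds\Big].
\end{equation}
Here $(\rho,b)$ is given by \eqref{flow}, and $X$ solves \eqref{SDE} with $X_t=x$.

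\begin{prop}\label{prop-local}
Let $W$ be a regular field on $[t_0,T]$, where $t_0=T$ is allowed.

(i) $W$ extends to a regular field on $[(t_0-\delta_0)^+,T]$, where $\delta_0>0$ depends only on the Lipschitz constants of $\pa_xH$, $\pa_pH$ and $W(t_0,\cdot,\cdot)$.

(ii) $W=\pa_xV$ for a Lipschitz solution $V$. Each $V(t,\cdot,\cdot)$ is convex in $x$ and displacement monotone, and $W(s,\cdot,\mu)$ satisfies \eqref{west} with $S=T$ and $U=G$.
\end{prop}

\begin{proof}
(i) This is the local construction of \cite{BLL}. Consider the right side of \eqref{regular} as a map on fields, with terminal time $t_0$ and terminal value $W(t_0,\cdot,\cdot)$. Let $K_0$ be the Lipschitz constant of this terminal value. For small $\delta_0$ and large $K_1$, Gr\"onwall's lemma shows that the map preserves the continuous fields with Lipschitz constant at most $2K_0+1$ and with $|W(\cdot,0,\delta_{\{0\}})|\le K_1$. On this set it is a contraction for the norm $\sup|W|/(K_1+|x|+M_2(\mu))$. The choice of $\delta_0$ does not depend on $K_1$. The flow property joins the fixed point to $W$.

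(ii) Along the flow from $(t,\mu)$, the field $W(s,\cdot,\rho_s)$ solves \eqref{Pont}. Set $V(t,x,\mu):=u_t(x)$, with $u$ as in Proposition \ref{prop-single}. Then \eqref{rep} and \eqref{west} hold, $V$ is continuous, and \eqref{class} holds with some constant. For the equilibrium trajectories $X,X'$ from $\xi,\xi'$, with adjoint processes $Y,Y'$, identity \eqref{product} gives
\[
\E[\delta Y_t\cdot\delta X_t]=\E[\delta Y_T\cdot\delta X_T]+\E\int_t^T\cQ\big((X_s,Y_s),(X'_s,Y'_s)\big)ds\ge0.\qedhere
\]
\end{proof}

We can now prove the main a priori estimate.

\begin{thm}\label{thm-Lip}
The Lipschitz solution associated with a regular field on $[t_0,T]$ satisfies \eqref{class} with a constant $K$ depending only on $d,T,\al,L$.
\end{thm}

\begin{proof}
The bounds in $x$ are contained in \eqref{west}. Lemma \ref{lem-stab}, with $S=T$ and $\Delta=D=0$, gives the bounds in $\mu$ for $t\ge T-\delta$. So set $S:=T-\delta$ and suppose that $t_0\le t<S$. The function $U:=V(S,\cdot,\cdot)$ is displacement monotone, and $\pa_xU$ is $C$-Lipschitz for $|x-x'|+\|\mu-\mu'\|_\al$. Below, $\Lambda$ denotes constants that may also depend on $\e$ and on the Lipschitz constant of $W$.

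Fix $\mu,\mu'$ with $\ell:=\|\mu'-\mu\|_\al\le1$. Let $(\rho,w,b)$ and $(\rho',w',b')$ be generated by $V$ from $(t,\mu)$ and $(t,\mu')$.

{\it Step 1.} Put $\hat\rho_s:=\mu P^{b'}_{t,s}$. Let $(\hat w,\hat b)$ be given by Proposition \ref{prop-single} along $\hat\rho$, with terminal cost $U$. Then $|\nabla w|+|\nabla\hat w|\le C$ on $[t,S]$. By \eqref{Iest}, $\|\rho'_s-\hat\rho_s\|_\al\le C\ell$. Lemma \ref{lem-comp} with $\theta=\la=1$ therefore yields
\begin{equation}\label{err}
\|w'_s-\hat w_s\|_\infty+\|e_s\|_\infty\le C\ell,\qquad\text{where }e:=b'-\hat b.
\end{equation}
Let $X$ and $\hat X$ solve \eqref{SDE} with drifts $b$ and $b'$, from the same $\xi$ of law $\mu$. Their conditional laws are $\rho$ and $\hat\rho$. Put $Y:=w(X)$ and $\hat Y:=\hat w(\hat X)$, and write $\delta X:=\hat X-X$, $\delta Y:=\hat Y-Y$, $\delta\rho:=\hat\rho-\rho$. Since $W$ is regular, $\|w'-w\|_\infty+\|b'-b\|_\infty\le\Lambda\ell$. Together with \eqref{err}, this gives
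\begin{equation}\label{crude}
|\delta X_s|+|\delta Y_s|\le\Lambda\ell\quad\text{almost surely}.
\end{equation}
The quantity to be estimated is
\[
a(s):=\E\int_t^s|c_r|^2dr,\qquad c_r:=(b'_r-b_r)(\hat X_r).
\]

{\it Step 2.} We claim that
\begin{equation}\label{forward}
\E|\delta X_s|^2+\E\|\delta\rho_s\|_\al^2\le Ca(s),\qquad\E\|\hat w_s-w_s\|_\infty+\E|\delta Y_s|\le Ca(S)^{1/2}.
\end{equation}
Lemma \ref{lem-Duhamel}(i) gives $\|\delta\rho_s\|_\al\le C\int_t^s(s-r)^{(\al-1)/2}\E^1|c_r|dr$. The kernel is square integrable, which proves the bound on $\delta\rho$. To bound $\delta X$, fix the path of $B^0$ and consider
\[
\Phi_r(x):=P^b_{r,s}({\rm id})(x)=x+\beta(B^0_s-B^0_r)+\int_r^sP^b_{r,r'}b_{r'}(x)\,dr'.
\]
By \eqref{half}, $[b]_{1/2}\le C$ on $[t,S]$. Hence $|\nabla\Phi|+|\nabla^2\Phi|\le C$ by Lemma \ref{lem-P}. It\^o's formula on $\Omega_1$ gives
\[
\delta X_s=\int_t^s\big(\nabla\Phi_r(\hat X_r)-\nabla\Phi_r(X_r)\big)dB_r+\int_t^s\nabla\Phi_r(\hat X_r)c_r\,dr,
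\]
and Gr\"onwall's lemma gives the bound on $\delta X$. The second part of \eqref{forward} follows from Lemma \ref{lem-comp} and from $|\delta Y|\le C|\delta X|+\|\hat w-w\|_\infty$.

{\it Step 3.} Apply Lemma \ref{lem-Duhamel}(ii) to \eqref{Pont}, changing the drift $\hat b$ into $b'$. We obtain
\[
\hat Y_s=\E_s\Big[\hat Y_S-\int_s^S\Big(\pa_xH(\hat X_r,\hat\rho_r,\hat Y_r)+(e_r\cdot\nabla\hat w_r)(\hat X_r)\Big)dr\Big].
\]
The drift of $\hat X$ is $-\pa_pH(\hat X,\hat\rho,\hat Y)+e(\hat X)$. Let $\cQ_s:=\cQ((X_s,Y_s),(\hat X_s,\hat Y_s))\ge0$. We have $\delta X_t=0$, and $\E[\delta Y_S\cdot\delta X_S]\ge0$ because $U$ is displacement monotone. Thus \eqref{product}, \eqref{err} and \eqref{forward} give
\begin{equation}\label{Qest}
\E\int_t^S\cQ_s\,ds\le C\ell\,\E\int_t^S(|\delta X_s|+|\delta Y_s|)\,ds\le C\ell\,a(S)^{1/2}.
\end{equation}

{\it Step 4.} Since $c=e(\hat X)-\pa_pH(\hat X,\hat\rho,\hat Y)+\pa_pH(\hat X,\rho,w(\hat X))$, we have
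\[
|c|\le\big|\pa_pH(\hat X,\hat\rho,\hat Y)-\pa_pH(\hat X,\hat\rho,Y)\big|+C\big(\ell+\|\delta\rho\|_\al+|\delta X|\big).
\]
Lemma \ref{lem-coercive} applies by \eqref{crude}. Combining it with \eqref{forward} and \eqref{Qest}, we get
\[
a(s)\le C\ell\,a(S)^{1/2}+C\ell^2+\Lambda\ell^4+C\int_t^sa(r)\,dr.
\]
The inequalities of Gr\"onwall and Young yield $a(S)\le C\ell^2+\Lambda\ell^4$. By \eqref{err} and \eqref{forward},
\[
\|W(t,\cdot,\mu')-W(t,\cdot,\mu)\|_\infty\le C\ell+\Lambda\ell^2.
\]
For arbitrary $\mu,\mu'$, cut the segment between them into $n$ equal parts, add the resulting estimates, and let $n\to\infty$. The term containing $\Lambda$ disappears. Since $[\cdot]_0\le[\cdot]_1$, both bounds in $\mu$ follow.
\end{proof}

\section{The differentiability of $V$ in the measure variable}\label{sect-diff}

We return to the original data. In this section Assumptions \ref{ass-Lip} and \ref{ass-Ck} hold, and $V$ is a Lipschitz solution on $[0,T]$. Monotonicity is not used. Set
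\[
\gamma:=\tfrac12-\tfrac\al4,\qquad\theta_0:=\tfrac{\al^2}2,\qquad\la_1:=1+\tfrac\al4,\qquad\la_2:=2+\tfrac\al4.
\]
The bound in \eqref{class} allows the first variation of $W$ to be of size $(T-t)^{-1/2}$, whose square is not integrable. The next lemma provides the improvement needed for the second variation.

\begin{lem}\label{lem-gain}
Let $k=2$, $S\le T$ and $U:=V(S,\cdot,\cdot)$. Then, with $C$ depending on $S$,
\begin{equation}\label{gain}
[U(\cdot,\mu')-U(\cdot,\mu)]_\gamma\le CM\|\mu'-\mu\|_{\theta_0,1}.
\end{equation}
\end{lem}

\begin{proof}
For $S<T$ this follows from \eqref{class}. Let $S=T$, $0<r:=|x-x'|\le1$ and $\phi:=G(x,\cdot)-G(x',\cdot)$. By \eqref{interp}, $|\phi(m)-\phi(m')|\le Cr(1+\|m-m'\|_\al)$. The kernel $\Gamma(y):=D\phi(\mu)(\delta_y-\mu)$ satisfies $[\Gamma]_\al\le C$. Put
\[
R:=1+\|\delta_y-\mu\|_\al\le CM(1+|y|),\qquad h:=r^{1/2}/R\le1.
\]
Expanding $\phi(\mu+h(\delta_y-\mu))$ around $\mu$ gives $h|\Gamma(y)|\le Cr(1+hR)+Ch^2R^2\le Cr$. Thus $|\Gamma(y)|\le CMr^{1/2}(1+|y|)$. Take the geometric mean of the two resulting bounds on $|\Gamma(y)-\Gamma(y')|$, with weights $1-2\gamma$ and $2\gamma$. This gives $[\Gamma]_{\theta_0,1}\le CMr^\gamma$, that is, $|D\phi(\mu)\nu|\le CMr^\gamma\|\nu\|_{\theta_0,1}$. Integrate along the segment from $\mu$ to $\mu'$.
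\end{proof}

Every $\nu\in\cM$ is a multiple of some $\mu_1-\mu_2$ with $\mu_i\in\cP_2$. If $U=V(S,\cdot,\cdot)$ is of class $\Cpol^1$, we may compare its values at $\mu+h(\mu_1-\mu)$ and $\mu+h(\mu_2-\mu)$ and let $h\to0$. We find
\begin{equation}\label{DU}
[DU(\cdot,\mu)\nu]_0\le K\|\nu\|_\al,\qquad\text{and, if }k=2,\quad[DU(\cdot,\mu)\nu]_\gamma\le CM\|\nu\|_{\theta_0,1}.
\end{equation}

\begin{prop}\label{prop-diff}
There is $\delta\in(0,1]$, independent of $S$, with the following property. If $\mu\mapsto V(S,\cdot,\mu)\in\cX$ is of class $\Cpol^k$, then so is $\mu\mapsto V(t,\cdot,\mu)$ for $(S-\delta)^+\le t<S$. Moreover,
\begin{equation}\label{DV}
\begin{gathered}
|DV(t,\cdot,\mu)\nu|_0\le CM^q\|\nu\|_{\la_2,1},\qquad[DV(t,\cdot,\mu)\nu]_{\la_1}\le CM^q\|\nu\|_{\la_1,1},\\
|D^2V(t,\cdot,\mu)(\nu,\nu')|_0\le CM^q\|\nu\|_{\la_1,1}\|\nu'\|_{\la_1,1}\quad\text{if }k=2.
\end{gathered}
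\end{equation}
All constants and moduli are locally uniform in $t<S$.
\end{prop}

\begin{proof}
Let $U:=V(S,\cdot,\cdot)$, and let $(\rho,u,w,b)$ be generated by $V$ from $(t,\mu)$. The operators $P,\cI,\cJ$ refer to the drift $b$. Unless other arguments are shown, $H$ and its derivatives are evaluated at $(\cdot,\rho_s,w_s)$, and $U$ and its derivatives at $(\cdot,\rho_S)$. We write $H_p,H_{pp}$ for $\pa_pH,\pa_{pp}H$, and
\[
\sigma:=s-t,\qquad\tau:=S-s,\qquad\psi:=\sigma^{-1+\frac\al8}\tau^{-\frac12-\frac{3\al}8}.
\]
For a random $A$ and a deterministic $a$, the notation $A\lesssim a$ means that $\|A\|_{L^q(\Omega_0)}\le C_qM^{C_q}a$ for every $q<\infty$. Such bounds can be multiplied, integrated in time and conditioned. By \eqref{moment}, the moments of the flows and the factor $N$ in \eqref{Pest} are $\lesssim1$. The modulus $\omega$ may change from line to line. We shall use that
\begin{equation}\label{mod}
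\omega(A\ell)\le A^{\al/8}\omega(\ell)^{\al/8}\qquad\text{for }A\ge1.
\end{equation}

{\it Step 1. The linearized system.} Given sources $(e,f,g,h)$, consider
\begin{equation}\label{lin}
\begin{aligned}
n&=e+\cI(c\rho),&\qquad c&=f-H_{pp}z-DH_p\,n,\\
v&=\cJ(DU\,n_S+g,\ DH\,n+h),&z&=\nabla v.
\end{aligned}
\end{equation}
By Assumption \ref{ass-Ck}, $[DH\,n]_0+\|DH_p\,n\|_\infty\le C\|n\|_\al$. Therefore \eqref{Pest}, \eqref{Iest} and \eqref{DU} give
\begin{equation}\label{linest}
\begin{split}
\|z_s\|_\infty&\le C\,\E_s\Big[\tau^{-\frac12}(\|n_S\|_\al+[g]_0)+\int_s^S(r-s)^{-\frac12}(\|n_r\|_\al+[h_r]_0)dr\Big],\\
\|\cI_s(c\rho)\|_\al&\le C\int_t^s(s-r)^{\frac{\al-1}2}\|c_r\|_\infty\,dr,
\end{split}
\end{equation}
with $C$ independent of $t,S,\mu$. Let $0\le a\le1-\frac\al8$. When the sources vanish, the linear map $n\mapsto\cI(c\rho)$ has norm at most $C\delta^{\al/2}$ for
\[
\sup_s\sigma^a\big\|\,\|n_s\|_\al\big\|_{L^q(\Omega_0)},
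\]
uniformly in $a$ and $q$. Indeed, if $n$ has norm one, then $\|c_s\|_\infty$ is bounded in $L^q$ by $C\sigma^{-a}\tau^{-1/2}$, and $\int_t^s(s-r)^{\al/2-1}(r-t)^{-a}dr\le C\sigma^{\al/2-a}$. Fix $\delta$ so that the map has norm at most $\frac12$. Then \eqref{lin} is uniquely solvable by iteration. By \eqref{Iest} with $j=1$, the iterates also converge for $\|\cdot\|_{\al,1}$, which determines $v$ as well as $z$.

We say that the sources have \emph{size $\vartheta$} if
\[
\|e_s\|_{\al,1}\lesssim\vartheta\sigma^{-1+\frac\al8},\qquad\|f_s\|_\infty+|h_s|_0\lesssim\vartheta\psi,\qquad|g|_0\lesssim\vartheta.
\]
Observe that $\int_s^S(r-s)^{-1/2}\psi(r)dr\le C\psi(s)$ and $\int_t^s(s-r)^{(\al-1)/2}\psi(r)dr\le C\sigma^{-1+\al/8}$. In particular $e=\cI(J)$ has size $\vartheta$ if $\int(1+|y|)|J_s|(dy)\lesssim\vartheta\psi$. For sources of size $\vartheta$ we conclude that
\begin{equation}\label{size}
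\|n_s\|_{\al,1}\lesssim\vartheta\sigma^{-1+\frac\al8},\qquad\|z_s\|_\infty+\|c_s\|_\infty\lesssim\vartheta\psi,\qquad|v_t|_0\lesssim\vartheta.
\end{equation}

{\it Step 2. The first variation.} For $\nu\in\cM$, let $(n^\nu,c^\nu,v^\nu,z^\nu)$ solve \eqref{lin} with $e_s=\nu P_{t,s}$ and $f=g=h=0$. By \eqref{half} and \eqref{class}, $[b]_{1/2}\le C$ on $[t,\frac{t+S}2]$. Hence
\[
\|\nu P_{t,s}\|_{\al,1}\lesssim\sigma^{\frac{\al-\la_i}2}\|\nu\|_{\la_i,1},\qquad i=1,2.
\]
For $i=2$, \eqref{size} gives $|v^\nu_t|_0\lesssim\|\nu\|_{\la_2,1}$. For $i=1$, let $\ell\ge\|\nu\|_{\la_1,1}$ and use Step 1 with $a=a_1:=\frac12-\frac{3\al}8$. We get $\|n^\nu_s\|_{\al,1}\lesssim\ell\sigma^{-a_1}$ and $\|c^\nu_s\|_\infty\lesssim\ell\sigma^{-a_1}\tau^{-1/2}$. As $a_1+\frac{\la_1}2=1-\frac\al4$, estimate \eqref{Pest} gives $[v^\nu_t]_{\la_1}\lesssim\ell$.

Suppose that $k=2$. Since $\theta_0>0$, \eqref{Iest} gives $\|n^\nu_S\|_{\theta_0,1}\lesssim\ell$, and so $[DU\,n^\nu_S]_\gamma\lesssim\ell$ by \eqref{DU}. The factor $\tau^{-1/2}$ in the estimate of $z^\nu$ thus improves to $\tau^{(\gamma-1)/2}$. Using \eqref{Iest} once more, with $\theta=0$, we find that $(n^\nu,c^\nu,z^\nu)$ satisfies
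\begin{equation}\label{good}
\|n_s\|_{\al,1}\lesssim\ell\sigma^{-a_1},\qquad\|n_s\|_{0,1}\lesssim\ell\sigma^{-\frac{\la_1}2},\qquad\|z_s\|_\infty+\|c_s\|_\infty\lesssim\ell\sigma^{-a_1}\tau^{-\frac14-\frac\al8}.
\end{equation}

{\it Step 3. The first order expansion.} Let $\nu=\mu'-\mu$ and $\ell:=\|\nu\|_{\al,1}$. We may assume $\ell\le1$, because $V$ has polynomial growth by \eqref{rep}. Let $(\rho',u',w',b')$ be generated from $(t,\mu')$, and set
\[
(n,c,v,z):=(\rho'-\rho,\ b'-b,\ u'-u,\ w'-w).
\]
By Lemma \ref{lem-Duhamel}, these differences solve \eqref{lin} with
\begin{equation}\label{sources}
\begin{aligned}
e&=\nu P_{t,\cdot}+\cI(cn),&f&=-\big(H_p(\cdot,\rho',w')-H_p-H_{pp}z-DH_p\,n\big),\\
g&=U(\cdot,\rho'_S)-U-DU\,n_S,\quad&h&=H(\cdot,\rho',w')-H-H_p\cdot z-DH\,n.
\end{aligned}
\end{equation}
Lemma \ref{lem-flow}, \eqref{class} and \eqref{Wcoarse} give, pathwise,
\[
\|n_s\|_\al\le C\ell,\qquad\|z_s\|_\infty+\|c_s\|_\infty\le C\min(1,\ell\tau^{-1/2}).
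\]
Since $n=\nu P_{t,\cdot}+\cI(c\rho')$, it follows that $\|n_s\|_{\al,1}\lesssim\ell$ and $\|n_s\|_{0,1}\lesssim\ell^{1/2}\sigma^{-\al/2}$. Thus $\cI(cn)$ has size $\ell^{3/2}$. The sources $f$ and $g$ are first order Taylor remainders, and they have size $\ell\omega(\ell)$ by \eqref{mod}. Finally,
\begin{equation}\label{hsplit}
h=\big(H(\cdot,\rho',w)-H-DH\,n\big)+\int_0^1\big(H_p(\cdot,\rho',w+\theta z)-H_p\big)\cdot z\,d\theta.
\end{equation}
The first term has size $\ell\omega(\ell)$ by Assumption \ref{ass-Ck}, since $[w]_0\le K$ and $|w(0)|\lesssim1$. The second is bounded by $C(\ell+|z|)|z|\le C(\ell\tau^{-1/2})^{1+\al/2}\le C\ell^{1+\al/2}\psi$.

Hence $(\tilde n,\tilde c,\tilde v,\tilde z):=(n-n^\nu,c-c^\nu,v-v^\nu,z-z^\nu)$ satisfies \eqref{size} with $\vartheta=\ell\omega(\ell)$. This proves the first order expansion with $DV(t,\cdot,\mu)\nu=v^\nu_t$. The first line of \eqref{DV} was obtained in Step 2.

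{\it Step 4. The second order expansion.} Let $k=2$. As in Step 2, $\|n_S\|_{\theta_0,1}\lesssim\ell$. By \eqref{gain} and Lemma \ref{lem-comp} with $\theta=\gamma$, we get $\|z_s\|_\infty\lesssim\ell\tau^{(\gamma-1)/2}$. Therefore $(n,c,z)$ satisfies \eqref{good}, and so does $(\tilde n,\tilde c,\tilde z)$.

For the latter triple, each norm in \eqref{good} is also $\lesssim\ell\omega(\ell)\psi$ by Step 3. For $\|\tilde n_s\|_{0,1}$ this uses $\tilde n=\cI(\tilde c\rho+cn)$. Taking a geometric mean with weight $\frac\al8$ on these second bounds, we see that
\begin{equation}\label{better}
(\tilde n,\tilde c,\tilde z)\text{ satisfies \eqref{good} with }\ell\text{ replaced by }\ell\omega(\ell)(\sigma\tau)^{-\al/8}.
\end{equation}
At the terminal time, $\|\tilde n_S\|_{\al,1}\lesssim\ell\omega(\ell)$ by \eqref{size}.

For a triple $\Xi=(n,c,z)$, define the quadratic sources $\mathcal B(\Xi,\Xi)=(e_2,f_2,g_2,h_2)$ by
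\begin{align*}
e_2&=\cI(cn),&f_2&=-\tfrac12D^2_{(\mu,p)}H_p\,(n,z)^{\otimes2},\\
g_2&=\tfrac12D^2U\,n_S^{\otimes2},&h_2&=\tfrac12D^2H\,n^{\otimes2}+(DH_p\,n)\cdot z+\tfrac12H_{pp}z\cdot z,
\end{align*}
and let $\mathcal B$ also denote the associated symmetric bilinear map. Each of $cn,f_2,h_2$ is bounded by products of two of the norms in \eqref{good}, of which at most one is $\|n_s\|_{0,1}$. The product of the corresponding weights is at most
\[
\sigma^{-1+\frac\al4}\tau^{-\frac12-\frac\al4}=(\sigma\tau)^{\al/8}\psi.
\]
With $\Xi^\nu:=(n^\nu,c^\nu,z^\nu)$, this has three consequences.
\begin{itemize}
\item $\mathcal B(\Xi^\nu,\Xi^{\nu'})$ has size $\|\nu\|_{\la_1,1}\|\nu'\|_{\la_1,1}$ for all $\nu,\nu'\in\cM$.
\item For the differences $\Xi=(n,c,z)$ of Step 3, the sources \eqref{sources} differ from $(\nu P_{t,\cdot},0,0,0)+\mathcal B(\Xi,\Xi)$ by Taylor remainders of size $\ell^2\omega(\ell)$. This follows from \eqref{mod}. In \eqref{hsplit} we expand the first term to second order and $H_p$ to first order.
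\item $\mathcal B(\Xi,\Xi)-\mathcal B(\Xi^\nu,\Xi^\nu)=\mathcal B(\Xi-\Xi^\nu,\Xi+\Xi^\nu)$ has size $\ell^2\omega(\ell)$, by \eqref{better}.
\end{itemize}
Define $\frac12D^2V(t,\cdot,\mu)(\nu,\nu')$ as the component $v_t$ of the solution of \eqref{lin} with sources $\mathcal B(\Xi^\nu,\Xi^{\nu'})$. By \eqref{size}, the first consequence gives the last bound in \eqref{DV}. The other two give the second order expansion.
\end{proof}

\section{The global well-posedness}\label{sect-global}

By a \emph{classical solution} we mean a continuous function on $[0,T]\times\R^d\times\cP_2$ which satisfies \eqref{master} pointwise and whose derivatives $\pa_tV$, $\pa_xV$, $\pa_{xx}V$, $\pa_\mu V$, $\pa_{\tilde x\mu}V$, $\pa_{x\mu}V$, together with $\pa_{\mu\mu}V$ if $\beta>0$, exist and are jointly continuous for $t<T$. We also require the $L^2$ norms of the measure derivatives, with respect to $\mu$ or $\mu\otimes\mu$, to be bounded on compact subsets of $\{t<T\}$. Under these conditions It\^o's formula holds along flows of conditional laws with square integrable drift; see \cite[Theorem 4.17]{CD2}, and \cite[Section 5.6]{CD1} for $\beta=0$.

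\begin{thm}\label{thm-main}
Let Assumptions \ref{ass-Lip} and \ref{ass-mon} hold, and let $T>0$ and $\beta\ge0$ be arbitrary.

(i) The master equation \eqref{master} has a unique Lipschitz solution $V$ on $[0,T]$. It is displacement monotone at each time, and it satisfies \eqref{class} and \eqref{W1} with constants depending only on $d,T,\al,L$. The mean field game system has a unique solution from each $(t,\mu)$, and $u_s=V(s,\cdot,\rho_s)$.

(ii) Assume further Assumption \ref{ass-Ck}, with $k=1$ if $\beta=0$ and $k=2$ if $\beta>0$. Then $V$ is a classical solution, and
\[
|\pa_{xx}V|\le C(T-t)^{-\frac12},\qquad|\pa_{x\mu}V|\le C(T-t)^{\frac\al2-1}.
\]
It is the only classical solution that has polynomial growth in $(x,M_2(\mu))$ and satisfies \eqref{class} for some $K$.

(iii) If $\al=1$ and $\pa_xG$ is Lipschitz in $(x,\mu)$ under $W_1$, then so is $\pa_xV$, uniformly on $[0,T]$.
\end{thm}

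\begin{proof}
{\it Step 1. Existence.} Fix $\e$. Proposition \ref{prop-local}(i) gives a regular field for $(H^\e,G^\e)$ on some interval $[T_1,T]$ with $T_1<T$. By Theorem \ref{thm-Lip} and \eqref{W1}, any extension of it has a bounded Lipschitz constant under $W_1$ for $t\le T_1$, with a bound independent of the extension. We can therefore repeat Proposition \ref{prop-local}(i) with a fixed step. This yields a Lipschitz solution $V^\e$ on $[0,T]$ whose constant $K$ is independent of $\e$.

By Lemma \ref{lem-moll}(ii) and finitely many applications of Lemma \ref{lem-stab},
\[
\sup_{t,\mu}\,[V^\e(t,\cdot,\mu)-V^{\e'}(t,\cdot,\mu)]_0\to0\qquad\text{as }\e,\e'\to0.
\]
By \eqref{interp}, the differences $W^\e-W^{\e'}$ are uniformly bounded, and $W^\e$ converges to some $W$ uniformly on $\{t\le T'\}$ for each $T'<T$. The limit has linear growth and inherits the bounds on $W^\e$. It thus defines flows by \eqref{flow}. The Volterra inequality in the proof of Lemma \ref{lem-flow} shows that the flows of $W^\e$ converge to those of $W$ for $\|\cdot\|_\al$, uniformly in $(t,s,\mu)$ and in the path of $B^0$. In particular, the limit flow is pathwise $W_1$-continuous in $(t,\mu)$. The uniform square integrability provided by \eqref{moment} upgrades both statements to $W_2$.

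Define $V$ by \eqref{rep}. By dominated convergence, $V$ is continuous and $V^\e\to V$ pointwise. Hence $\pa_xV=W$, and $V$ is a displacement monotone Lipschitz solution with constant $K$. Lemmas \ref{lem-flow} and \ref{lem-stab} complete the proof of (i). Part (iii) follows from the second bound in \eqref{west}, together with Lemma \ref{lem-flow} and Lemma \ref{lem-comp} for $\theta=\la=1$.

{\it Step 2. Regularity in $(x,\mu)$.} Fix $T'<T$ and let $t\le T'$. By \eqref{west}, $[W(t,\cdot,\mu)]_{3/2}\le C$. Thus $\pa_{xx}V$ is a uniform limit of difference quotients of $W$, and it is jointly continuous.

By Assumption \ref{ass-Ck}, $\mu\mapsto G(\cdot,\mu)\in\cX$ is of class $\Cpol^k$. Apply Proposition \ref{prop-diff} with $S=T,\,T-\frac\delta2,\,T-\delta$, and so on. Its conclusions then hold uniformly for $t\le T'$. For $\nu=\mu'-\mu$, the quantities $D^iV(t,x,\mu)\nu^{\otimes i}$ are limits of difference quotients of $h\mapsto V(t,x,\mu+h\nu)$, uniformly on bounded sets. So they are continuous in $(t,x,\mu,\mu')$. By linearity and polarization, the kernels
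\[
\Gamma_1:=DV(t,x,\mu)(\delta_{\tilde x}-\delta_0),\qquad\Gamma_2:=D^2V(t,x,\mu)(\delta_{\tilde x}-\delta_0,\delta_{\bar x}-\delta_0)
\]
are jointly continuous. Here and below, $\Gamma_2$ occurs only if $k=2$.

A function on an open subset of a Euclidean space that has Taylor expansions of order $k$, with continuous coefficients and locally uniform remainder, is $C^k$ with these coefficients as derivatives \cite[Section 2]{AR}. Apply this to $V$ on the convex combinations of $\mu,\mu',\delta_{\tilde x},\delta_0$, and pass to the boundary of the simplex by continuity. It shows that $\Gamma_1$ is a flat derivative of $V$ and that $\Gamma_2$ is a flat derivative of $\Gamma_1$.

The map $y\mapsto\delta_y-\delta_0$, with values in the completion of $(\cM,\|\cdot\|_{\la_i,1})$, has finite seminorm $[\cdot]_{\la_i,1}$. This is Taylor's formula for the test functions. By \eqref{DV}, the derivatives
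\[
\pa_x\Gamma_1,\qquad\pa_{\tilde x}\Gamma_1,\qquad\pa_{\tilde x\tilde x}\Gamma_1,\qquad\pa_{\tilde x}\pa_x\Gamma_1,\qquad\pa_{\tilde x}\pa_{\bar x}\Gamma_2
\]
therefore exist. They are H\"older continuous in the variables of differentiation, locally uniformly in the others. As locally uniform limits of difference quotients, they are jointly continuous. They are bounded by $CM^q(1+|x|)(1+|\tilde x|)$, with an additional factor $1+|\bar x|$ for the last one. A flat derivative whose spatial gradient is jointly continuous and has linear growth, locally uniformly in $\mu$, has that gradient as Wasserstein derivative \cite[Proposition 5.48]{CD1}. Hence $\pa_\mu V$, $\pa_{\tilde x\mu}V$, $\pa_{x\mu}V$ and, if $k=2$, $\pa_{\mu\mu}V$ exist and have the required continuity and integrability.

{\it Step 3. The equation.} By \eqref{rep} and the flow property, for $t+h\le T'$,
\[
V(t,x,\mu)=\E\Big[V(t+h,X^x_{t+h},\rho_{t+h})-\int_t^{t+h}H\big(X^x_s,\rho_s,W(s,X^x_s,\rho_s)\big)ds\Big].
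\]
Apply It\^o's formula to $s\mapsto V(t+h,X^x_s,\rho_s)$, divide by $h$, and let $h\downarrow0$. The bounds of Step 2 and \eqref{moment} justify taking expectations and limits. The right time derivative of $V$ equals $-\frac{\widehat\beta^2}2\tr(\pa_{xx}V)+H(x,\mu,\pa_xV)-\mathcal NV$. This expression is continuous, so $V$ is $C^1$ in $t$ and \eqref{master} holds. The stated bounds are \eqref{class} and \eqref{W1}.

{\it Step 4. Uniqueness.} Let $V'$ be a classical solution in the stated class, and let $\rho'$ be its flow \eqref{flow}. By It\^o's formula,
\[
V'(s,X^x_s,\rho'_s)-\int_t^sH\big(X^x_r,\rho'_r,\pa_xV'(r,X^x_r,\rho'_r)\big)dr
\]
is a local martingale on $[t,T)$. It is continuous up to $T$, and it is dominated by an integrable variable thanks to \eqref{moment}. Hence $V'$ satisfies \eqref{rep}, and $V'=V$ by (i).
\end{proof}

When the costs are Lipschitz in $x$, the bounds on $H$ need only be local in $p$.

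\begin{thm}\label{thm-localp}
Suppose that $|\pa_xG|\le L_0$ and $|\pa_xH|\le L_0(1+|p|)$, and that $\pa_pH$ is bounded on $\{|p|\le R\}$ for each $R$. Then it is enough to impose Assumptions \ref{ass-Lip} and \ref{ass-Ck} on each set $\{|p|\le R\}$, with constants depending on $R$, and Assumption \ref{ass-mon} for bounded $\pi,\pi'$. The conclusions of Theorem \ref{thm-main} hold in the class of solutions with bounded gradient in $x$, with constants depending also on $L_0$ and on these local bounds.
\end{thm}

\begin{proof}
Put $R(s):=(L_0+2)e^{L_0(T-s)}-2$ and take $R\ge R(0)+2$. Choose $I_R\in C_c^\infty(\R^d;\R^d)$ with $|I_R(p)|\le|p|$, and with $I_R(p)=p$ for $|p|\le R$. The Hamiltonian $H_R:=H(x,\mu,I_R(p))$ satisfies Assumption \ref{ass-Lip} globally, and likewise Assumption \ref{ass-Ck} when it is imposed. Its mollifications satisfy $|\pa_xH_R^\e|\le L_0(2+|p|)$, and Lemma \ref{lem-moll}(iii) holds for momenta bounded by $R(0)+1$.

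Apply Gr\"onwall's lemma to \eqref{Pont}. It shows that $|\nabla g|\le R(S)$ implies $|w_s|\le R(s)$. This replaces the proof of the bound on $[w_s]_0$ in Proposition \ref{prop-single}, and it shows that all the fields $w,w',\hat w$ of Section \ref{sect-Lip} are bounded by $R(0)$. Every other use of monotonicity or convexity, including that in Lemma \ref{lem-coercive} for large $n$, involves only momenta bounded by $R(0)+1$. So the proof of Theorem \ref{thm-main} applies to $H_R$. It gives a solution with $|\pa_xV|\le R(0)$, which also solves the problem for $H$. Uniqueness does not use monotonicity, and it follows by taking $R$ larger than the gradients of both solutions.
\end{proof}

\begin{rem}
Assumptions 3.1 and 3.2 of \cite{GMMZ} imply the regularity hypotheses of Theorem \ref{thm-localp}, with $\al=1$ and $k=2$. After completing a square, the monotonicity condition of \cite{GMMZ} says that the derivative of $A$ is a nonnegative quadratic form at every pair $(\xi,\varphi(\xi))$ with $\varphi\in C^1_b$. Any pair with bounded momentum is an $L^2$ limit of such pairs, with uniformly bounded $\varphi$. Integration along segments then gives Assumption \ref{ass-mon} for bounded momenta; see also \cite[Lemma 2.7]{MM}. Part (iii) of Theorem \ref{thm-main} bounds $\pa_{xx}V$ and $\pa_{x\mu}V$, and \eqref{rep} then bounds $\pa_\mu V$. We thus recover the existence and uniqueness assertion of \cite[Theorem 6.3]{GMMZ}. The representation formula for $\pa_\mu V$ given there involves derivatives that our data need not have. System \eqref{lin} takes its place.
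\end{rem}

We finally show that the orders of differentiability in Theorem \ref{thm-main}(ii) cannot be lowered.

\begin{prop}\label{prop-sharp}
Let $k=1$ if $\beta=0$ and $k=2$ if $\beta>0$. In each of the following cases there are data satisfying Assumptions \ref{ass-Lip} and \ref{ass-mon} whose Lipschitz solution is not classical. Hence no classical solution exists in the class of Theorem \ref{thm-main}(ii).

(i) $H=\frac12|p|^2$, and $G$ is a $C^{k-1,1}$ function of a smooth functional of $\mu$.

(ii) $G$ is smooth, uniformly convex in $x$ and satisfies Assumption \ref{ass-Ck}, while $H$ is independent of $\mu$, uniformly convex in $p$, and $\pa_pH\in C^{k-1,1}$.

(iii) $G=0$ and $H=\frac12|p|^2-\mu(f)$, with $f$ continuous and compactly supported.
\end{prop}

\begin{proof}
In (i) and (ii) take $d=1$, $\chi(\mu):=|\int e^{iy}\mu(dy)|^2$ and $\mu_a:=\frac12(\delta_a+\delta_{-a})$. For a classical solution and $t<T$, the function $a\mapsto V(t,0,\mu_a)$ is $C^k$.

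(i) Let $G=g(\chi(\mu))$ with $g(r):=(r-\frac12e^{-T})_+^k$. Then $V=g(e^{t-T}\chi(\mu))$, and $g(e^{t-T}\cos^2a)$ is not $C^k$ in $a$.

(ii) Choose $h$ smooth away from $0$, with $h(0)=0$ and $h'(r)=\frac14r_+^k$ for $r\le\frac12$, such that $h''$ has compact support and $|h''|\le\frac12$. Let $\bar\mu$ be the mean of $\mu$, and set
\[
H:=\tfrac12(p^2-x^2)+h(p-x),\qquad G:=\tfrac12x^2+\tfrac14x\big(\chi(\mu)-\tfrac12\big)+\bar\mu.
\]
The Hamiltonian is concave in $x$ and convex in $p$, and $\chi$ is $2$-Lipschitz under $W_1$. So the data are displacement monotone. Define
\[
\chi_t(\mu):=e^{-\frac12(1-e^{2(t-T)})}\Big|\int\exp(ie^{t-T}y)\mu(dy)\Big|^2,\qquad\pi(t,\mu):=\tfrac14e^{t-T}\big(\chi_t(\mu)-\tfrac12\big).
\]
The field $W=x+\pi$ gives the drift $-x-\pi-h'(\pi)$. Up to a translation this is an Ornstein--Uhlenbeck evolution, so $\chi_s(\rho_s)$ is constant. Thus $\pi_s:=\pi(s,\rho_s)=e^{s-t}\pi(t,\mu)$. Since $H(x,x+\pi)=\pi x+\frac12\pi^2+h(\pi)$, formula \eqref{rep} gives
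\[
V=\tfrac12x^2+\pi x+e^{t-T}\bar\mu+\tfrac{\widehat\beta^2}2(T-t)-\int_t^T\Big(\tfrac12\pi_s^2+h(\pi_s)+e^{s-T}\big(\pi_s+h'(\pi_s)\big)\Big)ds.
\]
Its gradient is $W$, so this is the Lipschitz solution. At $x=0$ and $\mu=\mu_a$ it equals a $C^k$ function of $\pi$ minus a positive multiple of $\pi_+^k$. As $e^{-1/2}>\frac12$, the function $a\mapsto\pi(t,\mu_a)$ has a simple zero. Hence $V(t,0,\mu_a)$ is not $C^k$ in $a$.

(iii) Let $d\ge2$, and choose $f$ such that Poisson's equation with right side $f$ has no $C^2$ solution near the origin \cite[Problem 4.9]{GT}. The Lipschitz solution is $V=\mu(\phi_t)$, where $\phi_t(y):=\int_0^{T-t}\E f(y+\widehat\beta B_s)ds$. The distribution $\frac{\widehat\beta^2}2\tr(\nabla^2\phi_t)+f$ is a smooth function, so $\phi_t\notin C^2$. Therefore $V$ has no continuous derivative $\pa_{\tilde x\mu}V$.
\end{proof}

\begin{rem}
For $d=1$, $H=0$ and $G=\int|x-y|\mu(dy)$, both $\pa_{xx}V$ and $\pa_{x\mu}V$ have supremum of order $(T-t)^{-1/2}$. The rates in Theorem \ref{thm-main}(ii) are thus attained when $\al=1$. If the idiosyncratic noise is removed from this example, then $V=G$ at all times and for every $\beta$, so $V$ is not even differentiable in $x$.
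\end{rem}

\appendix
\section{Proof of the linear estimate}

\begin{proof}[Proof of Lemma \ref{lem-P}]
Fix the path of $B^0$ and a point $x$, and put $\tau:=r-s$. Let $\bar b$ be a mollification of $b$ in space at unit scale, so that $|b-\bar b|\le K$ and $|\nabla\bar b|\le CK$. Let $y$ solve $dy=\bar b(y)ds'+\beta dB^0$ with $y_s=x$. Then $|y_{s'}|\le CN(1+|x|)$. If $X$ solves \eqref{SDE} from $y_{s'}+z$ at a time $s'\in[s,r]$, Gr\"onwall's lemma gives
\[
|X_r-y_r|\le C\Big(|z|+\tau+\sup_{s'\le r'\le r}|B_{r'}-B_{s'}|\Big).
\]
Consequently $\phi(s',z):=P^b_{s',r}f(y_{s'}+z)-f(y_r)$ satisfies
\begin{equation}\label{osc}
|\phi(s',z)|\le CF(|z|+\sqrt\tau)^\theta\quad\text{for }|z|\le1+\sqrt T,\qquad F:=N^j(1+|x|)^j[f]_{\theta,j}.
\end{equation}

The function $\phi$ is a strong solution of $\pa_{s'}\phi+\frac12\tr(\nabla^2\phi)+a\cdot\nabla\phi=0$, where $a:=b(y+z)-\bar b(y)$ is bounded by $C$ in this region. Rescale the cylinder $[s,s+\frac\tau2]\times\{|z|\le\sqrt\tau\}$ to unit size, and divide $\phi$ by $F\tau^{\theta/2}$. The interior $W^{1,2}_q$ estimates \cite{Krylov} hold for all $q<\infty$, up to the time $s$ because the equation is backward. They bound the rescaled function in $C^\la$ in space for every $\la<2$. If $[b]_{1/2}\le K$, then its product with a cutoff solves the backward heat equation with a source bounded in $C^{1/2}$ in space. Duhamel's formula for the heat kernel then gives the bound for every $\la<\frac52$.

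Scaling back proves the first estimate in \eqref{Pest} for the derivatives at $x$ and for increments of length at most $\sqrt\tau/4$. For longer increments, use \eqref{osc} when $\la\le1$, and the pointwise bounds on the derivatives when $\la>1$. Finally, \eqref{osc} with $\theta=j=0$ and $x=z=0$ gives $|P^b_{s,r}f(0)|\le|f(y_r)|+C[f]_0\le CN|f|_0$.
\end{proof}

\end{document}
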